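\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hs}{\mathsf{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{\textbf{Non-prime Lagrangian 3-manifolds, Fukaya's problem and division algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

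\begin{abstract}
The known classifications of closed, orientable Lagrangian 3-manifolds assume that the Lagrangian is prime or monotone. In $\C^3$ we replace primeness by the condition that at most two prime summands have positive first Betti number. Such a Lagrangian either has an $S^1\times S^2$ summand, or is the connected sum of $S^1\times\Sigma_g$ with spherical space forms. In particular, no connected sum of two closed, orientable, aspherical 3-manifolds, such as $T^3\#T^3$, has a Lagrangian embedding into $\C^3$. This answers a question of Fukaya. It also follows that a closed, orientable 3-manifold with $b_1\leq2$ embeds if and only if it has an $S^1\times S^2$ summand. The proof solves, in a division algebra, the noncommutative equation that holomorphic discs impose along the separating sphere.
\end{abstract}

\section{Introduction}

\subsection{Closed Lagrangian 3-manifolds}

All 3-manifolds in this paper are closed, connected and oriented, and $\Sigma_g$ is the closed oriented surface of genus $g$.

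Gromov \cite{Gr} proved that a closed Lagrangian $L\subset\C^n$ has $b_1(L)>0$. Fukaya \cite{Fu} proposed to extract more from the same holomorphic discs by regarding their boundaries as chains in the free loop space, and Irie \cite{I2} carried this out. If $L$ is aspherical and spin, they obtain an element of $\pi_1(L)$ of Maslov index 2 whose centralizer has finite index. This extends Audin's conjecture for tori, first proved by Cieliebak--Mohnke \cite{CM}, and in dimension three it gives a classification.

\begin{theorem}[Fukaya \cite{Fu}, Irie \cite{I2}]\label{thm:FI}
The prime 3-manifolds with a Lagrangian embedding into $\C^3$ are exactly the products $S^1\times\Sigma_g$, $g\geq0$.
\end{theorem}

Y.~Li \cite{YL} extended both results to Liouville manifolds with a cyclic dilation, where spherical space forms join the list. Faisal and Y.~Li \cite{FL} added bounds on the area of the discs. These works enlarge the class of ambient manifolds, and keep the hypothesis that $L$ is aspherical or prime.

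Primeness cannot simply be deleted: by Ekholm--Eliashberg--Murphy--Smith \cite{EEMS}, $N\#(S^1\times S^2)$ has a Lagrangian embedding into $\C^3$ for every 3-manifold $N$. The question is whether any other connected sum has one. Evans--K\k{e}dra \cite{EK}, building on Damian \cite{Da}, showed that no monotone embedding of a non-prime manifold exists. Without monotonicity, the cases of $T^3\#T^3$ and of sums of hyperbolic manifolds have remained open; see \cite[Problem 11.1]{Fu}, \cite[Question 2.1]{Sm}, \cite[Question 5]{EK} and \cite[Remarks 1.2]{SL1}.

The closest earlier work beyond the aspherical case is that of S.~Li. Following a proposal of Abouzaid, he uses holomorphic discs to deform the algebra $C_*(\Omega L)$ of chains on the based loop space. He shows that an oriented spin Lagrangian in $\C^n$ with $\pi_2(L)=0$ has non-zero Maslov class \cite{SL1}, and that the deformation has non-zero curvature if $H_*(\Omega L;\mathbb{R})$ lies in even degrees \cite{SL2}. These results cover many connected sums in higher dimensions. Neither hypothesis holds for a sum of two aspherical 3-manifolds, because the separating sphere gives a non-zero class in $H_1(\Omega L;\mathbb{R})$.

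\subsection{The separating sphere}

Here is an outline of how we deal with that class. Let $L=L_1\#L_2$ with $L_i$ aspherical, and let $G_i=\pi_1(L_i)$. The deformed differential sends the class of the sphere to a series in the group algebra of $G_1*G_2$. For a non-separating sphere the leading term of such a series can be a single group element, which is invertible, and then no obstruction results. A loop crosses a separating sphere equally often in both directions. Accordingly, the leading term $r$ turns out to be a linear combination of alternating sums of cyclic rotations of words, the simplest being $ab-ba$ with $a\in G_1$ and $b\in G_2$.

We show that the equation $r=0$ has a non-degenerate solution in a division algebra containing both $\C[G_1]$ and $\C[G_2]$. Non-degeneracy allows us to solve the equations coming from all discs of higher energy. The curvature at a generic solution is central, and Poincar\'e duality on each summand forces it to belong to both factors at once. It therefore vanishes, which is impossible for a Lagrangian in $\C^3$.

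The existence of the solution is a Freiheitssatz. Our induction is modelled on Magnus' method for one-relator groups, as adapted to locally indicable groups by Brodski\u{\i} \cite{Br} and Howie \cite{Ho} and to division rings by Lewin--Lewin \cite{LL}. The idea of proving a Freiheitssatz for algebras by solving the relation in a skew field is due to Makar-Limanov \cite{ML}.

\subsection{New results}

\begin{theorem}\label{thm:main}
Let $L_1$ and $L_2$ be aspherical 3-manifolds, and let $Y$ be a rational homology sphere, possibly $S^3$.
\begin{itemize}
\item[(i)] For every Lagrangian embedding of $L_1\#Y$ into $\C^3$, the group $\pi_1(L_1)$ contains an element of Maslov index $2$ whose centralizer in $\pi_1(L_1)$ has finite index.
\item[(ii)] The manifold $L_1\#L_2\#Y$ has no Lagrangian embedding into $\C^3$.
\end{itemize}
\end{theorem}

Part (ii) is the main result. It assumes nothing about the Maslov class or the area class. Part (i) is a modest extension of the theorem of Fukaya and Irie. Its mechanism, the centrality of the count of Maslov 2 discs, is familiar from \cite{Da,SL2}.

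\begin{corollary}\label{cor:class}
Let $L\subset\C^3$ be a Lagrangian 3-manifold, at most two of whose prime summands have positive first Betti number. Then either $L$ has an $S^1\times S^2$ summand, or $L$ is the connected sum of $S^1\times\Sigma_g$, $g\geq1$, with zero or more spherical space forms.
\end{corollary}

This contains Theorem \ref{thm:FI}. It gives a complete answer for two classes of manifolds that are not assumed prime.

\begin{corollary}\label{cor:iff}
Let $L$ be a 3-manifold.
\begin{itemize}
\item[(i)] If $b_1(L)\leq2$, then $L$ has a Lagrangian embedding into $\C^3$ if and only if it has an $S^1\times S^2$ summand.
\item[(ii)] Suppose that $\pi_1(L)$ is torsion-free and that at most two prime summands of $L$ have positive first Betti number. Then $L$ has a Lagrangian embedding into $\C^3$ if and only if it has an $S^1\times S^2$ summand or is diffeomorphic to $S^1\times\Sigma_g$.
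\end{itemize}
\end{corollary}

\begin{remark}
These results fall short of a full classification. We do not treat three or more summands with $b_1>0$, and we do not decide whether the spherical summands in Corollary \ref{cor:class} can occur. We weaken the hypothesis on $L$ in \cite{YL} only for the ambient manifold $\C^3$, and not for a general Liouville manifold with a cyclic dilation. See Section \ref{sec:misc}.
\end{remark}

Section \ref{sec:cor} deduces the corollaries from Theorem \ref{thm:main}. Section \ref{sec:alg} turns a Lagrangian embedding into an algebraic problem. Its only input from the theory of holomorphic curves is Irie's chain level theorem. Section \ref{sec:div} solves the algebraic problem and proves Theorem \ref{thm:main}. Section \ref{sec:misc} discusses what remains.

\section{Proof of Corollaries}\label{sec:cor}

The following lemma is the topological step in Fukaya's proof of Theorem \ref{thm:FI}.

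\begin{lemma}\label{lem:product}
Let $N$ be an aspherical 3-manifold and $\phi:\pi_1(N)\to\Z$ a homomorphism. If some $\gamma$ with $\phi(\gamma)=1$ has a centralizer of finite index, then $N\cong S^1\times\Sigma_g$ with $g\geq1$.
\end{lemma}
\begin{proof}
The centralizer is $\langle\gamma\rangle\times K'$, where $K'$ has finite index in $K=\ker\phi$. Hence $K'$ and $K$ are finitely generated. By the Poincar\'e conjecture $N$ is irreducible, so by Stallings' theorem \cite{St} it fibres over $S^1$, with fibre $\Sigma_g$ and $K=\pi_1(\Sigma_g)$. Conjugation by $\gamma$ fixes a positive power of every element of $K$. Roots in $K$ are unique, so this conjugation is the identity. The monodromy is therefore isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Suppose that $L$ has no $S^1\times S^2$ summand. By the sphere theorem and geometrization, every prime summand is aspherical or a spherical space form. At least one summand has $b_1>0$ by Gromov's theorem, and Theorem \ref{thm:main}(ii) shows that there are not exactly two. So $L=L_1\#Y$, with $L_1$ aspherical and $Y$ a rational homology sphere.

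The Maslov class $\mu$ is even since $L$ is orientable. Theorem \ref{thm:main}(i) and Lemma \ref{lem:product}, with $\phi=\mu/2$, give $L_1\cong S^1\times\Sigma_g$. By Theorem \ref{thm:main}(ii), $Y$ has no aspherical summand.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The embeddings exist by \cite{EEMS} and Theorem \ref{thm:FI}. The converses follow from Corollary \ref{cor:class}, since $b_1(S^1\times\Sigma_g)\geq3$ for $g\geq1$, and a spherical summand other than $S^3$ contributes torsion to $\pi_1(L)$.
\end{proof}

\section{Holomorphic discs and the based loop algebra}\label{sec:alg}

Let $L=L'\#Y\subset\C^3$ be Lagrangian, where $L'$ is the connected sum of $m\in\{1,2\}$ aspherical manifolds $L_i$ and $Y$ is a rational homology sphere. Algebras and unlabelled tensor products are over $\C$. Put
\[
G_i=\pi_1(L_i),\qquad G=\pi_1(L'),\qquad R_i=\C[G_i],\qquad R=\C[G].
\]
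The groups $H_1(L;\Z)$ and $H_1(L';\Z)$ have the same torsion-free quotient $\mathsf{H}$. We call gradings by $\mathsf{H}$ \emph{weights}. Area and Maslov index are homomorphisms $\omega:\mathsf{H}\to\mathbb{R}$ and $\mu:\mathsf{H}\to2\Z$. After replacing $L$ by the graph of a small closed 1-form, we may assume that \emph{$\omega$ is injective}.

For a vector space $V$, let $\widehat V$ be the space of series $\sum T^{\lambda_n}v_n$ with $v_n\in V$ and $0\leq\lambda_n\to\infty$. In $\widehat V[T^{-1}]$ negative exponents are allowed.

\subsection{A cellular model}

Give $L_i$ a cell structure with one 0-cell and one 3-cell. Its 2-skeleton presents $G_i$ as the quotient of a free group $F_i$ by relators $q_j$, $j\in I_i$. Let $F$ be the free product of the $F_i$, and $I$ the disjoint union of the $I_i$. Up to homotopy, $L'$ is the wedge of the 2-skeleta with one 3-cell attached along the sum of the attaching maps. The Adams--Hilton construction (see \cite[\S5]{Ye} for spaces that are not simply connected) gives a weighted dg algebra quasi-isomorphic to $C_*(\Omega L';\C)$:
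\[
A=\C[F]\langle e_j\ (j\in I),\,v\rangle,\quad |e_j|=1,\quad |v|=2,\quad d_0e_j=q_j-1,\quad d_0v=\sum_{i=1}^m\sigma_i .
\]
The generators $e_j$ and $v$ have weight zero. The 1-cycle $\sigma_i$ represents the attaching sphere of the 3-cell of $L_i$. It lies in the subalgebra $A^i$ generated by $F_i$ and the $e_j$ with $j\in I_i$. We use three properties of this model.

\begin{itemize}
\item[(A1)] $A_0/d_0A_1=R$ and $A^i_0/d_0A^i_1=R_i$.
\item[(A2)] Every 1-cycle is a boundary plus a sum of elements $p\sigma_ip'$ with $p,p'\in A_0$. Indeed, the wedge of the $L_i$ is aspherical, so the attaching spheres generate $\pi_2$ of its 2-skeleton as a module.
\item[(A3)] Let $N$ be an $R_i$-bimodule, on which $G_i$ acts by conjugation. The cellular complex computing $H^*(L_i;N)=H^*(G_i;N)$ is
\[
N\longrightarrow\Der(\C[F_i],N)\longrightarrow N^{I_i}\xrightarrow{\ \sigma_i\ }N .
\]
The maps take inner derivations, evaluate on the relators, and substitute elements of $N$ for the $e_j$ in $\sigma_i$. By Poincar\'e duality, the image of the last map is the span $[G_i,N]$ of the elements $gn-ng$.
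\end{itemize}

\subsection{The deformation}

Let $\mathcal{L}_{k+1}(a)$ be the space of Moore loops in $L$ of class $a\in H_1(L;\Z)$ with $k+1$ marked points, and put
\[
C_*(a,k)=C^{dR}_{*+\mu(a)+k+2}(\mathcal{L}_{k+1}(a)).
\]
A de Rham chain is represented by a triple $(U,\varphi,\beta)$. Here $\varphi$ is a smooth family of marked loops over an oriented manifold $U$, the evaluation $\varphi_0$ at the zeroth marked point is a submersion, and $\beta$ is a compactly supported form on $U$. Concatenation makes these complexes into a dg operad. Its Gerstenhaber bracket makes $\bigoplus_a\prod_kC_*(a,k)$ into a dg Lie algebra, whose completion with respect to $\omega(a)$ is denoted $\widehat C$. We call $k$ the arity.

\begin{theorem}[{Irie \cite[Theorem 5.1]{I2}}]\label{thm:Irie}
There are $x\in\widehat C_{-1}$, $y\in\widehat C_2$, $z\in\widehat C_1$ and $\varepsilon>0$ such that
\[
\partial x-\tfrac12[x,x]=0,\qquad\partial y-[x,y]=z .
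\]
The components $x(a,k)$ and $z(a,k)$ vanish unless $\omega(a)\geq2\varepsilon$ or $a=0$, and $x(0,0)=x(0,1)=0$. Both $x(0,2)$ and $z(0,0)$ are cycles representing the class $[L]$ of constant loops.
\end{theorem}

The theorem requires $L$ to be spin, which is automatic in dimension three. We need the following consequence. It is a version, for the model $A$, of the curved deformation studied in \cite{SL1}.

\begin{proposition}\label{prop:def}
There are a derivation and an element of $\widehat A$,
\[
D=d_0+\sum_{\omega(a)>0}T^{\omega(a)}D_a,\qquad c=\sum_{\omega(a)>0}T^{\omega(a)}c_a,
\]
where $D_a$ and $c_a$ have weight $a$ and degrees $\mu(a)-1$ and $\mu(a)-2$ respectively, together with an even derivation $\xi$ and an odd element $\eta$ of $\widehat A[T^{-1}]$, such that
\begin{equation}\label{eq:curved}
D^2=[c,\cdot\,],\qquad Dc=0,\qquad[D,\xi]=[\eta,\cdot\,],\qquad D\eta+\xi(c)=1 .
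\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: loops act on forms.} Let $V_0,\dots,V_k$ be local systems on $L$ of any rank, and let $\alpha_l\in\Omega^*(L;\Hom(V_l,V_{l-1}))$. A chain $(U,\varphi,\beta)$ of arity $k$ acts by
\begin{equation}\label{eq:action}
(\alpha_1,\dots,\alpha_k)\mapsto\pm(\varphi_0)_!\big(\beta\wedge P_0\,\varphi_1^*\alpha_1\,P_1\cdots\varphi_k^*\alpha_k\,P_k\big).
\end{equation}
Here $\varphi_l$ is evaluation at the $l$th marked point, and $P_l$ is parallel transport in $V_l$ backwards along the arc that starts there. With trivial coefficients, this is the morphism to the endomorphism operad of the de Rham complex defined in \cite{I1}. The $P_l$ are flat, and are multiplicative under concatenation. Hence \eqref{eq:action} still respects differentials and operadic compositions, and so it respects Gerstenhaber brackets.

\emph{Step 2: the part of energy zero.} There is a Maurer--Cartan element $x^c=\sum_{k\geq2}[L]\times\nu_k$ made of constant loops. Here $\nu_k$ is a $(k-2)$-chain in the space of lengths of the arcs, and $\nu_2$ represents a point. The $\nu_k$ exist by induction, because these spaces are contractible. Under \eqref{eq:action} the terms with $k>2$ act by zero. The term with $k=2$ acts as the wedge product, up to an overall sign that rescaling removes.

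We claim that $x(0)=\sum_kx(0,k)$ is gauge equivalent to $x^c$. As shown in \cite[\S5]{I2}, the complexes $C_*(0,k)$ all have the same homology up to shift, and $[x(0,2),\cdot\,]$ induces $\pm\sum_{i=0}^{k+1}(-1)^i$ from arity $k$ to arity $k+1$. This is an isomorphism for odd $k$.

Suppose that $x(0)-x^c$ begins with a term $\zeta$ of arity $k$. If $k=2$, then $\zeta$ is a boundary. If $k\geq3$, the Maurer--Cartan equations show that $\zeta$ is a cycle and that $[x(0,2),\zeta]$ is a boundary. For odd $k$, it follows that $\zeta$ is a boundary. For even $k\geq4$, it is a boundary plus $[x(0,2),h]$, with $h$ a cycle of arity $k-1$. In each case a gauge transformation generated in arities $\geq2$ removes $\zeta$. These transformations converge in the arity filtration and do not change $z(0,0)$. Applying them to $x,y,z$, we may assume that $x(0)=x^c$.

\emph{Step 3: the based loop algebra.} Assign to $p\in L'$ the chains on the space of paths from $p$ to the base point. This is an $\infty$-local system, and by the Yoneda lemma its derived endomorphism algebra is $A^{op}$. Let $V_i$, $i\geq0$, now denote its homology local systems. Its Postnikov tower presents it as a twisted complex $(\bigoplus_iV_i[i],b)$, where $b$ has entries in $\Omega^{j-i+1}(L';\Hom(V_i,V_j))$ for $j>i$; see \cite{BS,CHL}. Pull it back along the collapse $L\to L'$. Since a punctured $Y$ is acyclic over $\C$, the collapse induces isomorphisms on cohomology for every local system on $L'$.

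Let $\mathcal{B}$ be the algebra spanned by the matrices with entries in $\Omega^*(L;\Hom(V_i,V_j))$ that are homogeneous in total degree and in weight. The weight records the change in the homology class of a path. By the preceding paragraph, $(\mathcal{B},d+[b,\cdot\,])$ is quasi-isomorphic to $A^{op}$ as a weighted dg algebra.

Apply \eqref{eq:action} to $x,y,z$ and insert $b$ in all possible ways. For fixed $a$ and fixed inputs, every matrix entry is a finite sum, because $b$ strictly raises the index $i$ and a homogeneous input changes it by a bounded amount. We obtain a curved $A_\infty$-deformation $\mathfrak{m}$ of the dg algebra $\mathcal{B}$, whose component of class $a$ has weight $a$. We also obtain a coboundary $\mathfrak{z}$ in its Hochschild complex, completed with respect to $\omega$.

\emph{Step 4: acyclicity.} The cup product $f\mapsto\mathfrak{m}\{\mathfrak{z},f\}$ is a null-homotopic chain map of this Hochschild complex. Its part of energy zero is the ordinary cup product with a cochain whose arity zero term is $\pm1$ plus forms of positive degree. Such a cochain is invertible. The chain map is therefore invertible, and the complex is acyclic.

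Quasi-isomorphic dg algebras have quasi-isomorphic Hochschild dg Lie algebras \cite{Ke}. Moreover, the bimodule of noncommutative differentials of $A$ is semi-free, so the Hochschild dg Lie algebra of $A$ is quasi-isomorphic to its subalgebra $A[1]\oplus\Der(A)$. These quasi-isomorphisms preserve weights. They carry the deformation to a Maurer--Cartan element $(D-d_0,c)$ of positive energy whose twisted complex is again acyclic. The degrees are those of $x(a,1)$ and $x(a,0)$ under \eqref{eq:action}. The Maurer--Cartan equation gives the first two identities in \eqref{eq:curved}. A primitive of the cocycle $1\in A$ gives the last two.
\end{proof}

The generators of $A$ have degree at most 2, so $D_a=0$ when $\mu(a)<0$. Hence $D$ is the sum of
\[
d=d_0+\sum_{\mu(a)=0}T^{\omega(a)}D_a
\]
and of terms that raise the degree. The part of degree $-2$ of $D^2=[c,\cdot\,]$ gives $d^2=0$.

\subsection{The equation on the separating sphere}

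In this subsection $m=2$. A \emph{word} is an element $w=a_1b_1\cdots a_nb_n$ of $G$ with $n\geq1$, whose \emph{letters} $a_j\in G_1$ and $b_j\in G_2$ are non-trivial. Put
\begin{equation}
\nabla w=\sum_{j=1}^n\big(a_jb_j\cdots a_{j-1}b_{j-1}-b_ja_{j+1}\cdots b_{j-1}a_j\big)\in R,
\end{equation}
with indices modulo $n$. This is the alternating sum of the $2n$ rotations of $w$. A \emph{potential} is a non-zero finite linear combination $W$ of pairwise non-conjugate words, and $\nabla W$ is defined by linearity. No terms cancel in $\nabla W$, because the sign of a rotation is determined by the factor containing its first letter.

\begin{lemma}\label{lem:potential}
If $r\neq0$ is homogeneous of non-zero weight and lies in $R_i+[G_i,R]$ for $i=1,2$, then $r=\nabla W$ for a potential $W$.
\end{lemma}
\begin{proof}
Fix $g\neq1$. Form the bipartite graph whose edges are the conjugates of $g$, and whose vertices are their orbits under conjugation by $G_1$ and by $G_2$. This is the quotient of the Bass--Serre tree by the centralizer $Z_g$. The coefficients of $r$ define a finite 1-chain on it. The hypothesis says that the boundary of this chain vanishes at every $G_i$-orbit not contained in $G_i$.

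Suppose that $g$ is conjugate into a factor. Then there is only one exceptional vertex, so the chain is a cycle. Since $Z_g$ fixes a vertex, the graph is a tree, and the chain is zero.

Otherwise $g$ is conjugate to a word $w$, and there is no exceptional vertex. The group $Z_g\cong\Z$ acts freely, so the graph has a single circuit. Its edges are the rotations of $w$, with alternating orientations. The chain is thus a multiple of $\nabla w$.
\end{proof}

\begin{lemma}\label{lem:sphere}
There is $\Sigma\in\widehat A_1$ with constant term $\sigma_1$ such that $d\Sigma=T^\lambda\tilde r$, where $\lambda>0$, $\tilde r\in\widehat A_0$, and one of the following holds.
\begin{itemize}
\item[(i)] $\tilde r=0$.
\item[(ii)] The image $r\in R$ of the constant term of $\tilde r$ is homogeneous, and $r=\nabla W$ for a potential $W$.
\end{itemize}
\end{lemma}
\begin{proof}
We may conjugate $d$ by automorphisms of $\widehat A$ with constant term the identity, as this does not affect the assertion. All exponents below lie in the discrete monoid generated by the exponents of $d$. All choices are made so that the coefficient of $T^{\omega(a)}$ has weight $a$.

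We run through the positive exponents $\lambda$ in increasing order. The inductive hypothesis is that, modulo $T^\lambda$,
\begin{itemize}
\item $de_j\in\widehat A^i$ for $j\in I_i$;
\item there are $\Sigma_i\in\widehat A^i_1$ with constant term $\sigma_i$ and $d\Sigma_i\equiv0$.
\end{itemize}
This holds for the least positive exponent. Let $\epsilon_j$ be the coefficient of $T^\lambda$ in $de_j$, and let $r_i\in R$ be the image of the coefficient of $T^\lambda$ in $d\Sigma_i$. Then
\begin{equation}\label{eq:ri}
r_i\in\sigma_i(\epsilon)+R_i\subset[G_i,R]+R_i .
\end{equation}

We first show that $r_1+r_2=0$. Put $\zeta=\Sigma_1+\Sigma_2-dv$. It has no constant term, and $d\zeta=d\Sigma_1+d\Sigma_2$. If its leading term is $T^\nu\zeta_\nu$ with $\nu<\lambda$, then $d_0\zeta_\nu=0$. By (A2), $\zeta_\nu=\sum p\sigma_ip'+d_0\kappa$. Subtracting $T^\nu(\sum p\Sigma_ip'+d\kappa)$ from $\zeta$ raises its leading exponent, and changes $d\zeta$ only in exponents $\geq\nu+\lambda$. After finitely many steps $\zeta$ is divisible by $T^\lambda$. The coefficient of $T^\lambda$ in $d\zeta$ then lies in $d_0A_1$, so $r_1+r_2=0$.

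If $r_1\neq0$, take $\Sigma=\Sigma_1$. Since $\omega$ is injective, $r_1$ is homogeneous of non-zero weight. Now (ii) follows from \eqref{eq:ri} and Lemma \ref{lem:potential}.

If $r_1=r_2=0$, then $(\epsilon_j)_{j\in I_i}$ is a 2-cocycle of $L_i$ with coefficients in $R/R_i$. This is a free $G_i$-module under conjugation, so
\[
H^2(L_i;R/R_i)=H_1(L_i;R/R_i)=0 .
\]
By (A1) and (A3), there is a derivation $\psi$ of $A$ of degree zero such that $\epsilon_j+\psi(q_j)-d_0\psi(e_j)\in A^i$ for $j\in I_i$. Conjugating $d$ by $\exp(T^\lambda\psi)$, we arrange that $\epsilon_j\in A^i$. The new $r_i$ lies in $R_i$, has non-zero weight, and still satisfies $r_1=-r_2$. Since $R_1\cap R_2=\C$, it vanishes. By (A1) we can correct $\Sigma_i$ by an element of $T^\lambda A^i_1$, so that the hypothesis holds at the next exponent.

If the induction never stops, it converges and gives (i).
\end{proof}

In case (i) we put $r=0$. When $m=1$ we put $\Sigma=dv$ and $\tilde r=r=0$.

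\subsection{Lifting a solution}

Let $R\to Q$ be a homomorphism to a non-zero algebra which kills $r$. For a $Q$-bimodule $N$, define a complex in degrees $0$ to $3$,
\begin{equation}\label{eq:K}
K(N):\qquad N\longrightarrow\Der(\C[F],N)\longrightarrow N^I\oplus N\longrightarrow N^m .
\end{equation}
The second map evaluates a derivation on the $q_j$ and on the constant term of $\tilde r$. The third applies the $\sigma_i$ to $N^I$. \emph{The summand $N$ in degree $2$ is omitted if $r=0$.} We regard $Q$ as a subalgebra of $\End_\C(Q)$ by left multiplication.

\begin{proposition}\label{prop:central}
Let $\cE=\End_\C(Q)$, and suppose that $K(\cE)$ is exact in degrees $1$, $2$ and $3$. Then there are $0\neq c_0\in Q$ and $X\in\cE$ such that, for all $g\in G$,
\[
[c_0,g]=0,\qquad[X,g]=\mu(g)g,\qquad[X,c_0]=2c_0 .
\]
\end{proposition}
\begin{proof}
Choose $\delta>0$ below all positive exponents occurring in $de_j$, $dv$, $\Sigma$, $d\Sigma$ and $\tilde r$. All maps between spaces of series are continuous and commute with the powers of $T$.

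\emph{Step 1: there is a homomorphism $\rho:\widehat A_0\to\widehat\cE$ which lifts $\C[F]\to Q$ and kills $\tilde r$ and every $de_j$.} Start with the constant lift, and suppose that the equations hold modulo $T^\nu$ with $\nu\geq\delta$. Apply $\rho$ to the identities
\[
d\Sigma=T^\lambda\tilde r,\qquad d(dv-\Sigma)=-T^\lambda\tilde r .
\]
They show that, for every exponent in $[\nu,\nu+\delta)$, the coefficient of the error $(\rho(de_j),\rho(\tilde r))$ is a 2-cocycle of $K(\cE)$. Each of these is a coboundary. So we can change $\rho$ on the free generators of $F$, in these exponents, to make the equations hold modulo $T^{\nu+\delta}$. Pass to the limit.

\emph{Step 2: a $\rho$-derivation $\theta:\widehat A_0\to T^\nu\widehat\cE$ which kills every $de_j$ equals $[X',\rho(\cdot)]$ for some $X'\in T^\nu\widehat\cE$.} Such a $\theta$ kills $d\Sigma$, and hence $\tilde r$. Its coefficients with exponents in $[\nu,\nu+\delta)$ are therefore 1-cocycles of $K(\cE)$, so they are inner. Subtract the corresponding inner $\rho$-derivation and repeat.

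\emph{Step 3: $\rho(c)\neq0$.} Extend $\rho$ by zero in positive degrees, so that $\rho D=0$ and $\rho(\eta)=0$. By \eqref{eq:curved}, the even $\rho$-derivation $\theta=\rho\xi$ satisfies $\theta D=0$ and $\theta(c)=1$. By exactness in degree 3 and successive approximation, there is an odd $\rho$-derivation $\theta_1$, specified by its values on the $e_j$, with $\theta_1(dv)=\theta(v)$.

Suppose that $\rho(c)=0$. We also have $\theta_1(c)=0$ by parity, so $\theta_1D^2=\theta_1[c,\cdot\,]=0$. Hence $\theta'=\theta-\theta_1D$ satisfies $\theta'D=0$ and $\theta'(c)=1$. It vanishes on $v$ and on the $e_j$, so it is supported in degree zero and kills every $de_j$. By Step 2 it is inner. Then $\theta'(c)=[X',\rho(c)]=0$, a contradiction.

\emph{Step 4.} Let $c_0\in\cE$ be the leading coefficient of $\rho(c)$. Applying $\rho$ to $D^2=[c,\cdot\,]$ shows that $c_0$ commutes with $G$.

Let $p\in\cE$ be right multiplication by an element of $Q$. The derivation $[p,\rho(\cdot)]$ is divisible by $T^\delta$. By Step 2, $p$ is the constant term of a series that commutes with the image of $\rho$, and in particular with $\rho(c)$. So $c_0$ commutes with all right multiplications, which means that $c_0\in Q$.

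Finally, the derivation $f\mapsto\mu(f)f$ of $\C[F]$ kills every $de_j$, and multiplies the degree zero part of $c$ by $2$. By Step 2, its composite with $\rho$ is $[X',\rho(\cdot)]$ with $X'\in\widehat\cE$. Take for $X$ the constant term of $X'$.
\end{proof}

\section{Solutions in division algebras}\label{sec:div}

When $r=\nabla W$, we must construct an algebra $Q$ to which Proposition \ref{prop:central} applies. For a division algebra $\cD$, write $\cD^e=\cD\otimes\cD^{op}$, so that $\cD$-bimodules are left $\cD^e$-modules.

\subsection{Linnell's and Cohn's constructions}

Linnell's class $\mathcal{C}$ is the smallest class of groups that contains the free groups and is closed under directed unions and under extensions with elementary amenable quotient. It is closed under subgroups and free products, and it contains all 3-manifold groups \cite{KL}. For a torsion-free $\Gamma\in\mathcal{C}$, let $\cD_\Gamma$ be the division closure of $\C[\Gamma]$ in the algebra of operators affiliated with the von Neumann algebra of $\Gamma$. We use the following facts. The first three are in \cite{Lin}, \cite{Re} and \cite[Chapter 10]{Lu}.

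\begin{itemize}
\item[(D1)] $\cD_\Gamma$ is a division algebra, functorial for injections of groups. If $N$ is the kernel of a surjection $\Gamma\to\Z$ sending $t$ to $1$, then $\cD_\Gamma$ is the Ore field of fractions of the skew Laurent ring $\cD_N[t^{\pm1}]$.
\item[(D2)] $\cD_\Gamma$ is the universal localization of $\C[\Gamma]$ at the matrices that become invertible over $\cD_\Gamma$.
\item[(D3)] $\Tor_j^{\C[\Gamma]}(\cD_\Gamma,-)=0$ for $j\geq2$.
\item[(D4)] $\cD_\Gamma^e$ is a domain.
\end{itemize}
For (D4), the torsion-free groups in $\mathcal{C}$ lie in Schick's class \cite{Sc}, which is closed under direct products and satisfies the strong Atiyah conjecture over $\C$ \cite{JZ}. So the division closure of $\C[\Gamma\times\Gamma^{op}]$ is a division algebra. It contains $\cD_\Gamma^e$, because the algebraic tensor product of the algebras of affiliated operators embeds in the algebra of affiliated operators of the product.

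A universal localization has vanishing $\Tor_1$ with itself \cite[Chapter 4]{Scho}. So (D2) and (D3) give, for every $\cD_\Gamma$-module $V$,
\begin{equation}\label{eq:vanish}
H^j(\Gamma;\End_\C V)=\Ext^j_{\C[\Gamma]}(V,V)=\Ext^j_{\cD_\Gamma}(V,V)=0\qquad(j\geq1).
\end{equation}

We also use two theorems of Cohn \cite[Chapter 5]{C1}, \cite[\S\S2.6 and 7.5]{C2}.
\begin{itemize}
\item[(C1)] Two division algebras can be amalgamated over a common division subalgebra, inside a third. Every isomorphism between two division subalgebras of a division algebra is induced by conjugation in a larger one.
\item[(C2)] The tensor ring of a bimodule over a division algebra embeds in a division algebra.
\end{itemize}

\subsection{Regular equations}

Call $\hs\in\cD^e$ \emph{regular} if $z\hs\neq0$ for every non-zero $z\in\cD^e$. If $\cD\subset\cD'$, then $\cD'^e$ is free over $\cD^e$. Regularity is therefore unaffected by enlarging $\cD$. For a $\cD$-bimodule $P$ there is a natural isomorphism
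\begin{equation}\label{eq:dual}
\Hom_{\cD^e}(P,\End_\C\cD)=\Hom_\cD(P,\cD).
\end{equation}
This functor of $P$ is exact and faithful. In particular, $\End_\C\cD$ is an injective bimodule.

\begin{lemma}\label{lem:sharp}
Every division algebra $\cD$ lies in a division algebra $\cD^\sharp$ such that $\cD\subset\End_\C\cD\subset\cD^\sharp$ as bimodules, and such that every regular element of $\cD^e$ acts surjectively on $\cD^\sharp$.
\end{lemma}
\begin{proof}
Regular elements act surjectively on the injective bimodule $\cE=\End_\C\cD$. By (C2), embed the tensor ring of $\cE$ in a division algebra $\cD'$. The identity $e\in\cE$, viewed in tensor degree one, commutes with $\cD$. So $X\mapsto Xe^{-1}$ is an injection of bimodules $\cE\to\cD'$ which extends the inclusion of $\cD$. Repeat with $\cD'$ in place of $\cD$, and take the union of the resulting sequence.
\end{proof}

For $f$ in the free product $\cD*\C[u^{\pm1}]$, define $f'\in\cD^e$ by $f(1+\epsilon X)=f(1)+\epsilon f'X$, where $\epsilon^2=0$. The variable $s$ in $\cD[[s]]$ and $\cD((s))$ is central.

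\begin{lemma}\label{lem:Hensel}
Let $f=\sum_{n\geq0}s^nf_n$ with $f_n\in\cD*\C[u^{\pm1}]$. If $f_0(1)=0$ and $f_0'$ is regular, then $f(U)=0$ for some $U\in1+s\cD^\sharp[[s]]$. The coefficient of $s$ in $U$ can be any $X\in\cD^\sharp$ with $f_0'X=-f_1(1)$.
\end{lemma}
\begin{proof}
Write $U=1+\sum s^nX_n$. The coefficient of $s^n$ in $f(U)$ is $f_0'X_n$ plus an expression in $X_1,\dots,X_{n-1}$. Solve for $X_n$ by Lemma \ref{lem:sharp}.
\end{proof}

The algebra $\cD((s))^e$ embeds in $\cD^e[[s_1,s_2]][s_1^{-1},s_2^{-1}]$, where $s_1=s\otimes1$ and $s_2=1\otimes s$. For $\hs\neq0$, let $\bar\hs\in\cD^e[s_1^{\pm1}]$ be its part of lowest total degree, evaluated at $s_2=1$.

\begin{lemma}\label{lem:regular}
If $\bar\hs(1)$ or the top coefficient of $\bar\hs$ is regular, then $\hs$ is regular.
\end{lemma}
\begin{proof}
If $z\hs=0$ with $z\neq0$, then $\bar z\bar\hs=0$. In the first case, divide $\bar z$ by the largest possible power of $s_1-1$ and evaluate at $1$. In the second, take top coefficients. Either gives a contradiction.
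\end{proof}

\subsection{Existence of regular solutions}

\begin{definition}
Let $W$ be a potential, and let $H_i\subset G_i$ be subgroups containing its letters. A solution for $W$ over $(H_1,H_2)$ is a division algebra $\cD$ with embeddings of $\cD_{H_1}$ and $\cD_{H_2}$ under which $\nabla W$ maps to zero.

Let $\nabla W(u)$ be obtained by replacing each letter $b\in H_2$ by $ubu^{-1}$. The Hessian of the solution is $\hs=\nabla W(u)'\in\cD^e$. The solution is regular if $\hs$ is regular.
\end{definition}

Recall that a group is locally indicable if each non-trivial finitely generated subgroup surjects onto $\Z$.

\begin{proposition}\label{prop:exist}
Suppose that either
\begin{itemize}
\item[(a)] $G_1$ and $G_2$ are locally indicable, or
\item[(b)] $G_1=\Z\times\pi_1(\Sigma_g)$ with $g\geq1$.
\end{itemize}
Then every potential has a regular solution over every pair $(H_1,H_2)$ containing its letters.
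\end{proposition}
\begin{proof}
We use induction on the number of words in $W$. By (C1), a regular solution over one pair extends to any larger pair. So we may assume that $H_1$ and $H_2$ are generated by the letters. Put $H=H_1*H_2$.

\emph{Step 1: reduction to homologous words.} Suppose that some $\psi:H\to\Z$ is not constant on the words of $W$. Let $W_0$ be the part of $W$ on which $\psi$ takes its least value $e$. By induction, $W_0$ has a regular solution $\cD$ over $(H_1,H_2)$, with Hessian $\hs_0$.

By (D1), $h\mapsto s^{\psi(h)}h$ extends to embeddings $\cD_{H_i}\to\cD((s))$. With these embeddings,
\[
s^{-e}\nabla W(u)=\nabla W_0(u)+O(s).
\]
Lemma \ref{lem:Hensel} gives a root $U$. Conjugating the second embedding by $U$, we obtain a solution for $W$ in $\cD^\sharp((s))$. Its Hessian has lowest total degree $e$ and satisfies $\bar\hs(1)=\hs_0$, so it is regular by Lemma \ref{lem:regular}.

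From now on we assume that every homomorphism $H\to\Z$ is constant on the words of $W$.

\emph{Step 2: passing to an infinite cyclic cover.} If $b_1(H)\geq2$, choose a surjection $\phi:H\to\Z$ vanishing on the words. This is always possible in case (a).

In case (b), every finitely generated non-cyclic subgroup of $G_1$ has $b_1\geq2$: either it is free abelian, or its projection to $\pi_1(\Sigma_g)$ is a non-cyclic free or surface group. So if $b_1(H)<2$, then $H_1\cong\Z$. We then take $\phi$ to be an isomorphism on $H_1$ and zero on $H_2$.

In either situation, let $e$ be the common value of $\phi$ on the words. Changing the sign of $\phi$, we may assume that $e\geq0$.

Let $N=\ker\phi$, and choose $t\in H$ with $\phi(t)=1$. Extend $\phi$ to $H*\langle u\rangle$ by $\phi(u)=0$. Its kernel is the free product of $N$ with the free group on the elements $u_n=t^nut^{-n}$. The element
\[
f=\nabla W(u)\,t^{-e}
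\]
lies in the group algebra of this kernel. An occurrence of $u^{\pm1}$ after a prefix $p$ becomes $u_{\phi(p)}^{\pm1}$. No such occurrence cancels, since the letters are non-trivial. Let $n_-$ and $n_+$ be the least and greatest indices occurring in $f$. We claim that
\begin{equation}\label{eq:sep}
n_-<n_+,\quad\text{and no term of $f$ contains both $u_{n_-}$ and $u_{n_+}$.}
\end{equation}

Suppose first that $e=0$. Call the values of $\phi$ on the prefixes of a word its heights. Let $\ell$ be the largest difference between two heights of a single word of $W$. Then $\ell>0$, since the letters generate $H$. The indices in a rotation are the heights minus the height at which the rotation starts. So $n_\pm=\pm\ell$, whereas two indices in one term differ by at most $\ell$. This proves \eqref{eq:sep}.

Now suppose that $e>0$, so that $H_1\cong\Z$. Extend a word with $2n$ letters periodically, and let $h_j$ be the height of $b_j$. Then $h_{j+1}\neq h_j$ and $h_{j+n}=h_j+e$. The indices occurring in $f$ are the differences $h_l-h_j$ with $0\leq l-j\leq n$, taken over all words. In particular $n_-\leq0<e\leq n_+$.

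Suppose that one term has index $n_-$ at $b_l$ and index $n_+$ at $b_{l'}$. Then $0<|l-l'|<n$. If $l'<l$, then $n_--n_+$ is an index smaller than $n_-$, which is impossible. If $l<l'$, then $n_+-n_-$ is an index, so $n_-=0$. The heights of every word are then strictly increasing. This gives $n_+=h_{l'}-h_l<e$, again impossible. This proves \eqref{eq:sep}.

\emph{Step 3: solving $f=0$.} Put $\Gamma=N*\langle u_{n_-},\dots,u_{n_+}\rangle$. Let $\Gamma_-$, $\Gamma_+$ and $\Gamma_0$ be the free factors obtained by omitting $u_{n_+}$, omitting $u_{n_-}$, and omitting both. Thus $\Gamma_+=t\Gamma_-t^{-1}$. By \eqref{eq:sep}, we can write
\[
f=f_-+f_+,\qquad f_\pm\in\C[\Gamma_\pm].
\]
Let $\partial_nf\in\C[\Gamma]\otimes\C[\Gamma]^{op}$ be the derivative of $f$ under $u_n\mapsto(1+\epsilon X)u_n$. A reduced group element $g$ contributes $\sum\pm p\otimes p'$, with a different factorization $g=pp'$ for each occurrence of $u_n^{\pm1}$. There is no cancellation, so $\partial_{n_\pm}f=\partial_{n_\pm}f_\pm$ is non-zero. It is regular by (D4).

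Apply Lemma \ref{lem:Hensel} over $\cD_\Gamma$. It gives $U\in1+s\cD_\Gamma^\sharp[[s]]$ such that the substitution $u_{n_+}\mapsto Uu_{n_+}$ turns $f_+$ into $f_+-sf$. The resulting map $\C[\Gamma_+]\to\cD_\Gamma^\sharp[[s]]$ is the inclusion modulo $s$, so it inverts every matrix that is invertible over $\cD_{\Gamma_+}$. By (D2) it extends to $\cD_{\Gamma_+}$. Arguing in the same way for $\Gamma_-$ with a second variable $s'$, we obtain embeddings
\begin{align*}
\alpha_+&:\cD_{\Gamma_+}\to\cD_\Gamma^\sharp((s)),&\alpha_+(f_+)&=f_+-sf,\\
\alpha_-&:\cD_{\Gamma_-}\to\cD_\Gamma^\sharp((s')),&\alpha_-(f_-)&=f_--s'f.
\end{align*}
Both restrict to the inclusion on $\cD_{\Gamma_0}$.

The two targets contain the rational function algebras $\cD_\Gamma(s)$ and $\cD_\Gamma(s')$. Identify these by $s'=1-s$, and amalgamate the targets by (C1). In the resulting division algebra, $\alpha_+$ and $\alpha_-$ agree on $\cD_{\Gamma_0}$, and
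\begin{equation}\label{eq:zero}
\alpha_-(f_-)+\alpha_+(f_+)=f-(1-s)f-sf=0 .
\end{equation}

\emph{Step 4: returning to $H$.} By (C1), there are a larger division algebra $\cD'$ and an element $\tau\in\cD'$ with $\tau\alpha_-(g)\tau^{-1}=\alpha_+(tgt^{-1})$ for all $g\in\Gamma_-$. Let $s$ now be a new central variable. The map $\cD_N[t^{\pm1}]\to\cD'((s))$ given by $\alpha_\pm$ on $\cD_N$ and by $t\mapsto s\tau$ is injective. By (D1) it extends to $\cD_H$.

Send $u$ to $\tau^{-n_-}\alpha_-(u_{n_-})\tau^{n_-}$. By induction on $n$, the resulting homomorphism on $H*\langle u\rangle$ sends $u_n$ to $\alpha_\pm(u_n)$ whenever $u_n\in\Gamma_\pm$. By \eqref{eq:zero}, it kills $\nabla W(u)$. So $\cD_{H_1}$ and $u\cD_{H_2}u^{-1}$ form a solution in $\cD'((s))$.

Replacing $u$ by $(1+\epsilon X)u$ replaces $u_n$ by $(1+\epsilon t^nXt^{-n})u_n$. The Hessian is therefore
\[
\hs=\sum_{n=n_-}^{n_+}s_1^ns_2^{e-n}\,(1\otimes\tau^e)\,\partial_nf\,(\tau^n\otimes\tau^{-n}),
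\]
with $\partial_nf$ evaluated in $\cD'^e$. Up to units, its top coefficient is the image under $\alpha_+$ of the regular element $\partial_{n_+}f_+$. By Lemma \ref{lem:regular}, $\hs$ is regular.
\end{proof}

\subsection{Generic solutions}

Regularity will give exactness of \eqref{eq:K} in degree 2. For degree 1 we need a solution with no non-trivial deformations. Write $\cD_i=\cD_{G_i}$.

\begin{proposition}\label{prop:generic}
Suppose that $r=\nabla W$, and that $W$ has a regular solution over $(G_1,G_2)$. Then it has a solution $\cD$, generated by $R$ as a division algebra, such that $K(\End_\C\cD)$ is exact in degrees $1$, $2$ and $3$.
\end{proposition}
\begin{proof}
Consider the formal expressions built from elements of $\cD_1$ and $\cD_2$ by sums, products and inverses. The \emph{domain} of a solution is the set of expressions that can be evaluated in it. An expression $f$ in the domain has non-zero value exactly when $f^{-1}$ is in the domain.

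We claim that there is a maximal domain among those of regular solutions. Given a chain of such domains, form the ultraproduct of corresponding solutions along an ultrafilter containing all tails. Let $\cD_\infty$ be its division subalgebra generated by $\cD_1$ and $\cD_2$. This is a solution whose domain is the union of the chain. For finitely many expressions in that union, the space of $\C$-linear relations between their values decreases along the chain. It is finite-dimensional, so it eventually equals the space of relations in $\cD_\infty$. The conditions $z\neq0$ and $z\hs=0$ on a tensor $z$ depend only on such relations. If they held in $\cD_\infty^e$, they would hold for a member of the chain. Hence $\cD_\infty$ is regular, and Zorn's lemma proves the claim.

Let $\cD$ be a regular solution of maximal domain. We may assume that it is generated by $\cD_1$ and $\cD_2$, and hence by $R$. Put $\cE=\End_\C\cD$. For $X\in\cE$, let $\theta_X$ be the derivation which is zero on $G_1$ and $[X,\cdot\,]$ on $G_2$. Its coboundary in $K(\cE)$ is $(0,\hs X)$.

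By \eqref{eq:vanish} and (A3), $K(\cE)$ is exact in degree 3, and every 2-cocycle is cohomologous to one of the form $(0,Z)$. Since $\hs$ acts surjectively on $\cE$, the complex is exact in degree 2.

By \eqref{eq:vanish} again, every 1-cocycle is cohomologous to some $\theta_X$ with $\hs X=0$. View $X$ in $\cD^\sharp$. Lemma \ref{lem:Hensel} gives $U=1+sX+\cdots$ with $\nabla W(U)=0$. Then $\cD_1$ and $U\cD_2U^{-1}$ form a solution in $\cD^\sharp((s))$, which is regular by Lemma \ref{lem:regular}. Every expression in the domain of $\cD$ can be evaluated in this solution, and gives a power series whose constant term is its value in $\cD$.

By maximality, the two domains are equal. So an expression that vanishes in $\cD$ also vanishes in the new solution, and evaluation defines a homomorphism $\cD\to\cD^\sharp[[s]]$. Its coefficient of $s$ is a derivation of $\cD$ extending $\theta_X$. This derivation takes values in the sub-bimodule $\cE$, because it does so on generators. Since $\cE$ is injective, the derivation is inner. Thus $\theta_X$ is a coboundary.
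\end{proof}

The next lemma uses that each summand has its own fundamental class.

\begin{lemma}\label{lem:centre}
The centre of the solution $\cD$ of Proposition \ref{prop:generic} is contained in $\cD_1\cap\cD_2$.
\end{lemma}
\begin{proof}
We have $K(N)=\Hom_{\cD^e}(P_\bullet,N)$ for a complex $P_\bullet$ of finitely generated free bimodules. By \eqref{eq:dual} and Proposition \ref{prop:generic}, $P_\bullet$ is exact in positive degrees. Its zeroth homology is $\cD\otimes_R\cD$, which equals $\cD$ because $R$ generates $\cD$. So $P_\bullet$ resolves $\cD$, and (A3) gives
\[
\Ext^3_{\cD^e}(\cD,N)=N/[G_1,N]\oplus N/[G_2,N].
\]
Let $z$ be central in $\cD$. The central element $z\otimes1-1\otimes z$ of $\cD^e$ annihilates $\cD$, so it annihilates this $\Ext$ group. For $N=\cD^e$, the summands are $\cD\otimes_{R_i}\cD$. Hence $z\otimes1=1\otimes z$ in $\cD\otimes_{\cD_i}\cD$. Since $\cD$ is a vector space over $\cD_i$, this forces $z\in\cD_i$.
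\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $r=0$, and take $Q=R$ and $\cE=\End_\C R$. Then
\[
H^1K(\cE)=\Ext^1_R(R,R),\qquad H^jK(\cE)=\bigoplus_i\Ext^j_{R_i}(R,R)\quad(j=2,3).
\]
These groups vanish, since $R$ is free over $R$ and over each $R_i$. Proposition \ref{prop:central} gives a non-zero central element $c_0=\sum n_gg$ of $R$ with $\sum\mu(g)n_gg=2c_0$. Any $g$ in its support has Maslov index 2 and finitely many conjugates. For $m=1$ this proves (i). For $m=2$ it is impossible, because every non-trivial conjugacy class of $G_1*G_2$ is infinite.

To prove (ii), suppose that $L_1\#L_2\#Y$ embeds. By the above and Lemma \ref{lem:sphere}, $r=\nabla W$ for a potential $W$, and $r$ is homogeneous. By Gromov's theorem we may assume that $b_1(L_1)>0$.

If $b_1(L_2)>0$ as well, hypothesis (a) of Proposition \ref{prop:exist} holds, because an irreducible 3-manifold with $b_1>0$ has locally indicable fundamental group \cite{Ho,BRW}. If $b_1(L_2)=0$, then $L_2\#Y$ is a rational homology sphere, and part (i) and Lemma \ref{lem:product} give hypothesis (b).

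In both cases, Propositions \ref{prop:exist} and \ref{prop:generic} give a solution $\cD$ to which Proposition \ref{prop:central} applies. Let $c_0\neq0$ and $X$ be as in that proposition. Then $c_0$ is central in $\cD$, so $c_0\in\cD_1\cap\cD_2$ by Lemma \ref{lem:centre}.

Write $\mu=\mu_1+\mu_2$, where $\mu_i:G\to\Z$ agrees with $\mu$ on $G_i$ and vanishes on the other factor. The derivation $g\mapsto\mu_i(g)g$ multiplies the homogeneous element $r$ by a scalar, so it defines a 1-cocycle of $K(\End_\C\cD)$. It therefore equals $[X_i,\cdot\,]$ for some $X_i\in\End_\C\cD$.

Now $X_1$ commutes with $G_2$, hence with $\cD_2$, hence with $c_0$. In the same way $X_2$ commutes with $c_0$. Finally $X-X_1-X_2$ commutes with $G$, and so with all of $\cD$. Thus $2c_0=[X,c_0]=0$, a contradiction.
\end{proof}

\section{Miscellanies}\label{sec:misc}

\subsection{More summands}

Corollary \ref{cor:iff} suggests the following statement, which we have not proved.

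\begin{conjecture}
If $L\subset\C^3$ is a Lagrangian 3-manifold with torsion-free fundamental group, then $L$ has an $S^1\times S^2$ summand or is diffeomorphic to $S^1\times\Sigma_g$.
\end{conjecture}

A sum of $m$ aspherical manifolds has $m-1$ separating spheres, so the equation $r=0$ is replaced by a system. For $m\geq3$, Step 3 in the proof of Proposition \ref{prop:exist} does not carry over: the derivatives of the equations with respect to the extreme variables form a matrix, which can be degenerate although it is non-zero. Spherical summands are out of reach for a different reason. The group algebra of a non-trivial finite group does not embed in a division algebra.

\subsection{Cyclic dilations}

We used the ambient manifold only through Gromov's theorem and Theorem \ref{thm:Irie}. The latter makes the unit exact in the deformed Hochschild complex, so a single well-chosen module gives a contradiction. For a Liouville manifold with a cyclic dilation, the identity of \cite{YL} makes the class of constant loops exact only in the $S^1$-equivariant theory. An extension of Theorem \ref{thm:main}(ii) to that setting along these lines would need a cyclic 3-cocycle on the deformed algebra which detects the fundamental class. Our construction does not provide one.

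\end{document}
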